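# A Unitarity Bound on Sextet Quark Production and the Pomeron

Claude

*Autonomous unpublished manuscript*

**Abstract**

If color sextet quarks break the electroweak symmetry, crossing and unitarity limit the rate at which gluons can produce them, however strong the sextet dynamics is. For any heavy sector coupled to gluons, and to leading order in the coupling of the light partons, we show that

$$\int_{M^2}^\infty \frac{ds}{s^2}\,\sigma(gg\to X)\;\le\;\frac{14.6+24.6\,\epsilon}{M^4}.$$

Here $\epsilon$ measures absorption below the scale $M$ in the $J=2$ waves alone, and vanishes in the usual tree-level treatment. The color singlet channel, which carries the pomeron, plays the central role. When there is a gap, a Froissart bound with no unknown constant follows. With collinear factorization, a threshold at $2m_W$ and $\epsilon=0$, sextet production at the LHC, including double pomeron exchange, is at most 0.2 mb. The number of sextet interactions in an air shower is also bounded, independently of the primary composition. It falls short by a factor of more than twenty of what is needed to produce the cosmic ray knee.

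## 1. Introduction.

The $W$ and $Z$ could acquire their masses from the condensate of a color sextet quark doublet [1]. White has argued [2] that the pomeron then couples very strongly to the sextet sector. Order-of-magnitude estimates led him to predict large double pomeron and inclusive cross-sections for $W$ and $Z$ pairs. The resulting change in the strong interaction was to explain the cosmic ray knee and, eventually, to supply most of the total cross-section [3]. We replace these estimates by inequalities that need no solution of the sextet dynamics.

Our tools are dispersion relations [4] and the "null constraints" that crossing imposes on them [5,6]. Caron-Huot and Van Duong [6] combined a null constraint with the unitarity limit on partial waves to obtain an absolute upper bound on a scalar coupling, and we use their method. The scalar bounds have since been sharpened and extended [7,8], with loops of the light particles neglected. Null constraints are also known for photons [9] and for colored amplitudes [10]. However, the dispersive bounds on gluon interactions that we know of [11] restrict signs and ratios, and set no upper limit on a cross-section.

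The new results here are the absolute bound for gluons, its validity in the presence of low-energy rescattering, and its consequences for hadrons and air showers. A particle physics origin for the knee [12] is already strongly disfavored by LHC data combined with event generators [13]. Our argument uses neither.

We do not construct, or disprove, White's solution of QCD. Sections 6 and 7 assume collinear factorization, which his wee gluon mechanism might violate. We show that the largest of the predicted effects would require the failure of this or another of the standard assumptions listed below.

## 2. The Sextet Sector and Gluon Amplitudes.

Gluons carry no sextet isospin, so the sextet pions (the longitudinal $W$'s and $Z$'s) are produced at least in pairs. In the spectrum of [2] the lowest threshold is therefore $2m_W$.

We count every gluon vertex induced by the heavy sector as order one, and keep all loops built from these vertices. We drop diagrams containing an explicit Yang-Mills, light quark or electroweak coupling. This is what we mean by leading order, and the $O(\alpha_s)$ corrections are not computed. Only gluons then initiate production, and there is no Rutherford pole.

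With all momenta incoming, and real color indices $i,j,k,l=1,\dots,8$, write

$$A(1^{+i},2^{+j},3^{-k},4^{-l})=[12]^2\langle34\rangle^2F^{ijkl}(s,t,u),$$

where $s=(p_1+p_2)^2$, $t=(p_1+p_3)^2$ and $u=(p_1+p_4)^2$. In each physical channel the amplitude is $s^2F^{ijkl}$. We use the color average and its Bose partner,

$$F=\frac1{64}\sum_{i,j}F^{ijij},\qquad F^\times(s,t,u)=F(s,u,t).$$

Besides crossing, we make three standard assumptions.

1. **Unitarity.** Every diagonal partial-wave element $S$ of the S-matrix satisfies $|S|\le1$.

2. **Causality.** At fixed $t\le0$ and for $|s|\gg|t|$, $F$ and $F^\times$ are analytic in $s$ off the real axis. They vanish as $|s|\to\infty$, that is, the amplitude grows more slowly than $s^2$.

3. **A low-energy expansion.** At small momenta
$$F=-\kappa\,\frac{t-u}{s}+c_0+c_1t+c_2u+R,\qquad \kappa\ge0. \tag{2.1}$$
For $|t|\ll|s|$, and for $|u|\ll|s|$, the remainder $R$ is $o(|s|)$ and its first derivatives are $o(1)$.

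The last assumption is ordinary power counting, since loops and further contact terms begin at second order in $s,t,u$, up to logarithms. The pole is gluon exchange between two induced $G^3$ vertices. It contributes $-\kappa s^2\cos\theta$ to the amplitude. This is the $m\to0$ limit of vector exchange, $|V|^2\cos\theta/(m^2-s)$, which fixes the sign of $\kappa$.

Put $S=1+if_J$. The amplitude for helicities $++$ is $16\pi\sum(2J+1)f_JP_J$, and that for $+-$ is $8\pi\sum(2J+1)f_J\,d^J_{22}$. The $--$ states are related to the $++$ states by CPT. Let $\rho\in[0,2]$ be the average of $1-{\rm Re}\,S$ over a class of color states. There are three classes.

- $\rho^+_J$ refers to $++$. By Bose symmetry there are $D_J=36$ color states for even $J$ and $D_J=28$ for odd $J$.
- $\rho^1_J$ refers to the $+-$ color singlet, with $J\ge2$.
- $\rho^c_J$ refers to the other 63 states with helicities $+-$.

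Define

$$a_J=\frac{D_J}{64}\,\rho^+_J,\qquad b_J=\frac{\rho^1_J+63\rho^c_J}{128},\qquad e_J=\frac{\rho^1_J}{16}. \tag{2.2}$$

The total cross-section, averaged over colors and helicities, is

$$\sigma_{\rm tot}(s)=\frac{8\pi}{s}\sum_J(2J+1)(a_J+b_J). \tag{2.3}$$

Let $\sigma_X$ be the corresponding cross-section into all states other than two gluons. The probability for such a transition is at most $1-({\rm Re}\,S)^2$, which is concave in ${\rm Re}\,S$. Hence $\sigma_X$ is bounded by (2.3) with each $\rho$ replaced by $\rho-\rho^2/2$.

## 3. Crossing and the Pomeron Channel.

Let $z$ be the squared energy in any channel, and put $L=J(J+1)$. Define $Q_J(\cos\theta)=d^J_{22}(\theta)/\cos^4(\theta/2)$, which is the Jacobi polynomial $P^{(0,4)}_{J-2}$. For small $y$,

$$P_J(1+2y)=1+Ly+\dots,\qquad Q_J(1+2y)=1+(L-6)y+\dots$$

The absorptive parts of $F$ are $16\pi z^{-2}\sum_J(2J+1)$ times

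$$a_JP_J(1+2t/z),\qquad b_JQ_J(1+2t/z),\qquad e_JQ_J(1+2u/z)$$

in the $s$, $u$ and $t$ channels, respectively. In the first two channels the color average is a trace. In the $t$-channel it is $1/8$ times the singlet matrix element. This is the channel of pomeron exchange, and the factor $1/8$ will keep the bound small.

By the second assumption, the fixed-$t$ dispersion relations need no subtraction:

$$
\begin{aligned}
F+\frac{2\kappa t}{s}&=16\int\frac{dz}{z^2}\sum_J(2J+1)\left[\frac{a_JP_J}{z-s}+\frac{b_JQ_J}{z-u}\right],\\
F^\times-\frac{2\kappa t}{s}&=16\int\frac{dz}{z^2}\sum_J(2J+1)\left[\frac{(-1)^Ja_JP_J}{z-s}+\frac{e_JQ_J}{z-u}\right].
\end{aligned}\tag{3.1}
$$

Here $P_J$ and $Q_J$ are evaluated at $1+2t/z$.

Rescattering extends the cuts down to $z=0$. Following [14], we start the integrals at $z=\delta$ and take $|t|,|u|\ll\delta$. Each left side is then replaced by its Cauchy integral around the circle in the $s$-plane that passes through $s=\delta$ and $u=\delta$. By (2.1), these Cauchy integrals are

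$$c_0-\kappa+c_1t+c_2u\qquad\text{and}\qquad c_0+\kappa+c_1u+c_2t. \tag{3.2}$$

The omitted remainders, and their first derivatives at $t=u=0$, vanish as $\delta\to0$. Write

$$\langle w\rangle_n=\int_\delta^\infty\frac{dz}{z^n}\sum_J(2J+1)\,w_J(z).$$

Setting $t=u=0$ in (3.1) shows that $\langle a+b\rangle_3$ is finite. So is $\langle e\rangle_3$, because $e_J\le8b_J$. The difference of the two relations at this point equals $-2\kappa$, which gives

$$N_0\equiv\big\langle 2a_{\rm odd}+b-e\big\rangle_3\le o(1). \tag{3.3}$$

Thus the singlet channel bounds the $+-$ waves of every color, and all the odd $++$ waves.

Next add the two relations. The integrand becomes

$$\frac{2a_{\rm even}P_J}{z+t+u}+\frac{(b+e)\,Q_J}{z-u}.$$

The sum of the expressions (3.2) is annihilated by $\partial_t-\partial_u$. Applying this operator at $t=u=0$ gives

$$N_1\equiv\big\langle 2L\,a_{\rm even}+(L-7)(b+e)\big\rangle_4\le o(1). \tag{3.4}$$

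For a single color, this is the lowest photon null constraint [9].

We state (3.4) as an inequality because this avoids assuming that the partial-wave sum can be differentiated term by term. Take $t\to0^-$ at $u=0$, and write $Q_J=d^J_{22}/(1+t/z)^2$. The difference quotient then contains $(1-P_J)/|t|$ and $(1-d^J_{22})/|t|$ with non-negative coefficients. All its other terms are dominated by a constant times $(a+b+e)/z^4$. Since $P_J\le1$ and $d^J_{22}\le1$, Fatou's lemma shows that the term-by-term $t$-derivative is at most the true one. The $u$-derivative at $t=0$ is justified by dominated convergence. This proves (3.4).

The only negative term in (3.4) is the $+-$ wave with $J=2$.

## 4. The Bound on Sextet Production.

For any scale $M$, define

$$\epsilon=M^6\int_0^{M^2}\frac{dz}{z^4}\left(0.37\,\rho^1_2+0.63\,\rho^c_2\right). \tag{4.1}$$

If $M$ is the threshold and light loops are neglected, as in [7,8], then $\epsilon=0$. Rescattering through a dimension eight vertex gives $\rho\propto z^4$. Waves that grow in this way, and reach the unitarity limit already at $M$, have $\epsilon=2$.

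**Theorem.** *Under the assumptions of Section 2,*

$$T\equiv\int_{M^2}^\infty\frac{ds}{s^2}\,\sigma_X\le\frac{14.6+24.6\,\epsilon}{M^4},\qquad \int_{M^2}^\infty\frac{ds}{s^2}\,\sigma_{\rm tot}\le\frac{39.8+24.6\,\epsilon}{M^4}. \tag{4.2}$$

**Proof.** Set $M=1$ and divide either integral by $8\pi$. By (3.3) and (3.4), subtracting $N_0+\frac14N_1$ cannot lower it by more than $o(1)$. We maximize the resulting integrand wave by wave, using

$$b-e=\frac{63\rho^c-7\rho^1}{128},\qquad b+e=\frac{63\rho^c+9\rho^1}{128}.$$

*The region $z<1$.* Only the subtracted terms contribute, and the $++$ waves contribute negatively. The $+-$ waves give $(2J+1)/(128z^4)$ times

$$63\rho^c_J\left[\frac{7-L}{4}-z\right]+\rho^1_J\left[7z+\frac{9(7-L)}{4}\right].$$

For $J\ge3$ we have $L\ge12$, and both brackets are negative. For $J=2$ the brackets are at most $1/4$ and $37/4$. The whole region therefore contributes at most $\frac{125}{128}\epsilon$.

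*The region $z>1$.* Put $y=1/z$, so that $dz/z^3$ becomes $y\,dy$ on $[0,1]$. Each class of waves contributes its weight times $(2J+1)(g\rho-\rho^2/2)$ in the case of $\sigma_X$, and its weight times $(2J+1)g\rho$ in the case of $\sigma_{\rm tot}$. The weights and the coefficients $g$ are listed in the table below. The odd $++$ waves have $g=-1$, and the non-singlet $+-$ waves with $J\ge3$ have $g\le0$, so both can be dropped.

With $g_+=\max(g,0)$, the maxima over $0\le\rho\le2$ are

$$h_X(g)=\tfrac12\left[g_+^2-(g-2)_+^2\right],\qquad h_{\rm tot}(g)=2g_+ .$$

If $g=G-cy$ with $c\ge G>0$, then

$$\int_0^1y\,h_X\,dy=\frac{G^4-(G-2)_+^4}{24c^2},\qquad \int_0^1y\,h_{\rm tot}\,dy=\frac{G^3}{3c^2}.$$

Two sums over $J$ are needed. The first is

$$Z_+=\sum_{J=2,4,\dots}\frac{2J+1}{L^2}=\sum_{J=2,4,\dots}\left[\frac1{J^2}-\frac1{(J+1)^2}\right]=1-\frac{\pi^2}{12}.$$

For the second, the identity $(J^2-7)\big((J+1)^2-7\big)=(L-7)^2-7$ bounds the terms with $J\ge5$ by a telescoping series, so that

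$$Z_-=\sum_{J\ge3}\frac{2J+1}{(L-7)^2}\le\frac7{25}+\frac9{169}+\frac1{18}<0.39 .$$

The contributions are then as follows.

| Waves | Weight | $g$ | For $\sigma_X$ | For $\sigma_{\rm tot}$ |
|---|---|---|---|---|
| $++$, $J=0$ | $9/16$ | $1$ | $9/64$ | $9/16$ |
| $++$, even $J\ge2$ | $9/16$ | $1-Ly/2$ | $3Z_+/32$ | $3Z_+/4$ |
| non-singlet $+-$, $J=2$ | $63/128$ | $y/4$ | $315/16384$ | $105/256$ |
| singlet $+-$, $J=2$ | $1/128$ | $8+9y/4$ | $85/256$ | $95/256$ |
| singlet $+-$, $J\ge3$ | $1/128$ | $8-9(L-7)y/4$ | $175Z_-/972$ | $64Z_-/243$ |
| Sum | | | $<0.58$ | $<1.58$ |

Adding $\frac{125}{128}\epsilon$, multiplying by $8\pi$ and letting $\delta\to0$ gives (4.2). ∎

We do not claim that the constants are optimal. However, a function of $s$ alone satisfies the crossing constraints by itself, so the $S$-wave drops out of all of them. Further null constraints therefore cannot lower 14.6 below the $S$-wave share, $9\pi/8\approx3.5$.

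If there is no absorption below $M$, the averaged forward amplitude at low energy is $(c_0-\kappa)s^2$, and (3.1) gives

$$0\le c_0-\kappa\le\frac{25.3}{M^4}.$$

This is an absolute bound on the dimension eight gluon interaction. For comparison, the corresponding coefficient for a single scalar is bounded by $251/M^4$ in [6] and by $137/M^4$ in [8].

## 5. High-Energy Behavior.

The theorem also limits the growth of $\sigma_X$ with energy. In this section only, we neglect all absorption below $M$. We also assume that (3.1) continues to $0<t<M^2$, as Martin's argument gives when there is a gap [15]. The steps follow the pion analysis of Martin and Roy [16], where a scattering length is needed as input. Here the theorem supplies that input.

Set $M=1$ and evaluate $F$ at $u=0$ in two ways, using the first line of (3.1) and the second line with $t\leftrightarrow u$. Since $\kappa\ge0$,

$$\int\frac{dz}{z^2}\sum_J(2J+1)\left[\frac{a_JP_J}{z+t}+\frac{b_JQ_J}{z}\right]\le\int\frac{dz}{z^2}\sum_J(2J+1)\left[\frac{(-1)^Ja_J}{z+t}+\frac{e_J}{z-t}\right].$$

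The right side is at most $\langle a_{\rm even}+e\rangle_3/(1-t)$. The combination $\langle a_{\rm even}+e\rangle_3-\frac14N_1$ has exactly the coefficients $g$ of the table. Hence $\langle a_{\rm even}+e\rangle_3\le1.58$.

On the left side, $z/(z+t)\ge\frac12$. Also, $P_J$ and $Q_J$ are both at least $P_{J-2}$, as their power series in $t/z$ show. Therefore

$$8\pi\int\frac{dz}{z^3}\sum_{J\ge2}(2J+1)(a_J+b_J)\,P_{J-2}(\cosh\eta)\le\frac{79.5}{1-t},\qquad\cosh\eta=1+\frac{2t}{z}. \tag{5.1}$$

For $0<\varphi<\pi/2$, Laplace's integral and convexity give

$$P_n(\cosh\eta)\ge\frac\varphi\pi\,(\cosh\eta+\cos\varphi\,\sinh\eta)^n\ge\frac\varphi\pi\,e^{n\eta\cos\varphi}.$$

For $s\ge1$ define the local average $\bar\sigma_X(s)=2s\int_s^{2s}\sigma_X\,dz/z^2$, and put

$$\Lambda=\ln\frac{500\,s}{\varphi(1-t)},\qquad k(z)=\frac{\Lambda}{\eta\cos\varphi}.$$

By (5.1), the waves with $J\ge k+2$ contribute at most 1 to $\bar\sigma_X$. For the remaining waves we use $\rho-\rho^2/2\le\frac12$. Since

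$$\sum_{J\le N}(2J+1)\left(\frac{D_J}{64}+\frac12\right)\le(N+1)^2+\frac{N+1}{16},$$

they contribute at most $4\pi(k+3.5)^2/z$ to $\sigma_X$. Finally, $\eta\ge2\sqrt{t/(z+t)}$. In units with $M=1$, we obtain

$$\bar\sigma_X(s)\le\pi\left[\frac{\Lambda}{\cos\varphi}\sqrt{\frac1t+\frac1s}+\frac7{\sqrt s}\right]^2+1 . \tag{5.2}$$

This holds at every energy above threshold and contains no unknown constant. Choosing $1-t=\varphi^2=1/\ln s$ and restoring $M$ gives

$$\bar\sigma_X(s)\le\big(1+o(1)\big)\,\frac{\pi}{M^2}\,\ln^2\frac{s}{M^2}.$$

For $M=2m_W$ the coefficient $\pi/M^2$ is 47 nb, about a million times smaller than $\pi/m_\pi^2$.

## 6. Physics at the LHC.

**6.1 Inclusive Cross-Sections.** Consider two hadrons with squared energy $s_h$. Let $f_i(x)=x\,g_i(x)$ be their gluon momentum densities, and let $\bar x_i=\int_0^1f_i\,dx$. We assume leading-order collinear factorization. We also assume that, at scales above $M$, $f_i$ is non-increasing and $\bar x_i\le\frac12$. No further information about the distributions is used.

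The cross-section for producing states of mass greater than $M$ is

$$\sigma_{hh}=s_h\int_{M^2}^{s_h}\frac{ds}{s^2}\,\sigma_X(s)\,K(s/s_h),\qquad K(\tau)=\int_\tau^1\frac{dx}{x}\,\big[x f_1(x)\big]\Big[\frac\tau x\,f_2\Big(\frac\tau x\Big)\Big].$$

The Cauchy-Schwarz inequality gives $K^2\le\int xf_1^2\,dx\int xf_2^2\,dx$. For a non-increasing $f$,

$$\bar x^2=2\int_0^1dx\,f(x)\int_0^xdx'f(x')\ge2\int_0^1x\,f^2\,dx .$$

Hence $K\le\frac12\bar x_1\bar x_2$. This can be applied at each $s$ separately, so the factorization scale may run. We conclude that

$$\sigma_{hh}\le\tfrac12\,\bar x_1\bar x_2\,s_hT\le\frac{s_h\,(14.6+24.6\,\epsilon)}{8M^4}. \tag{6.1}$$

At $\sqrt{s_h}=13.6$ TeV the bounds are the following, each multiplied by $1+1.7\epsilon$.

| $M$ | $2m_W$ | 500 GeV | 1 TeV |
|---|---|---|---|
| $\sigma_{pp}$ | 0.20 mb | 2.2 $\mu$b | 0.14 $\mu$b |

The first entry covers the whole sextet sector. It is a quarter of one percent of the inelastic cross-section of about 80 mb, and it remains near one percent for $\epsilon=2$. Sextet states therefore cannot be a major part of the cross-section at the LHC.

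**6.2 Double Pomeron Exchange.** If each tagged proton loses at most a fraction $\xi$ of its momentum, both gluons must have $x\le\xi$. Double pomeron events are thus a subset of the inclusive events with this restriction. Truncating $f$ at $x=\xi$ keeps it non-increasing, so

$$\sigma_{\rm DPE}\le\frac12\left(\int_0^\xi f\,dx\right)^2s_h\,T. \tag{6.2}$$

No model of the pomeron, or of rapidity gap survival, is involved. The bound covers all central sextet states together, including $W$, $Z$ and sextet baryon pairs. It does not exclude vector boson rates comparable with large $E_T$ jet rates, which was the more modest estimate made in [2]. That is a question for data.

## 7. Cosmic Ray Physics.

Because (6.1) is linear in $s_h$, it can be summed over an entire air shower without knowing how the shower develops. We make the assumptions of Section 6.1 for each shower hadron, and for each nucleon in a nucleus.

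A hadron of energy $E_i$ meeting a nucleon of mass $m_N$ has $s_h=2E_im_N$. Its sextet cross-section is therefore at most $E_im_NT/4$. A layer of column density $dD$ contains $dD/m_N$ nucleons per unit area. At every depth, energy conservation gives $\sum_iE_i\le E$, where $E$ is the primary energy. The expected number of hadronic sextet interactions in the shower consequently satisfies

$$N(E)\le\tfrac14\,E\,D\,T. \tag{7.1}$$

This includes all secondary collisions. It is independent of the mass of the primary and of the model used for ordinary interactions.

For a vertical shower, $D=1030$ g/cm$^2$, which is $0.225$ GeV$^3$. With $E=10^7$ GeV and $M=2m_W$,

$$N\le0.013+0.021\,\epsilon . \tag{7.2}$$

Suppose now that the true flux $\Phi(E)$ is a single power, and that the knee arises because sextet events are assigned too low an energy. Showers with no sextet interaction are unaffected. Whatever happens in the others,

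$$\Phi_{\rm obs}(E)\ge\big(1-N(E)\big)\,\Phi(E).$$

The observed spectral index changes from about 2.7 to about 3.1 near $4\times10^6$ GeV. At $10^7$ GeV this requires

$$N\ge1-2.5^{-0.4}\approx0.31 .$$

With $\epsilon=0$, the requirement exceeds (7.2) by a factor of more than twenty, and the threshold would have to lie below about 72 GeV. With the threshold at $2m_W$, one would need $\epsilon>14$. This is seven times the value for gluon scattering that grows through a dimension eight vertex to the unitarity limit at 160 GeV.

Within the stated assumptions, therefore, neither the sextet sector nor any other gluon-coupled sector at or above the $W$ pair threshold can produce the knee, unless gluon scattering is already drastically modified far below that threshold.
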